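# Certified Reference Optima for QAOA Hardware Probes below the Nyquist Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-layer QAOA circuit can probe quantum hardware only if its ideal optimum is known reliably and cheaply. Existing certified searches resolve the highest frequency of the cost landscape, which grows linearly with the degree $D$ of the problem graph. We show that this resolution is unnecessary. Consider any real-weighted Ising model with $N$ qubits, $M$ couplings, $\tau$ triangles and weights of size at most $W$. We certify its global optimum over cost angles in $[0,T]$ to relative error $\varepsilon$ in $\tilde O\big((N+M+\min\{\tau,N^\omega\})WT\big)$ operations. Here $\omega$ is a matrix-multiplication exponent, and $\varepsilon$ enters only through logarithms. On complete graphs with bounded weights this is $\tilde O(N^{2.372})$, compared with $N^4$ for a Nyquist-rate scan and $N^3$ for one direct evaluation of the energy. Lowering the exponent of $N$ or of $W$ would give equally improved algorithms for triangle detection or satisfiability. For weights from a fixed finite set, one grid of $O(\log D\,\log(1/\delta))$ angle pairs determines the whole normalised landscape to accuracy $\delta$, which is optimal for MaxCut at high accuracy. We also give sharp bounds on the number of stationary points.

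## I. Introduction

Noisy quantum processors [1] are increasingly assessed on application circuits as well as on individual gates [2]. Such tests need a trusted ideal answer at sizes where state-vector simulation is impossible. The Quantum Approximate Optimization Algorithm (QAOA) [3] at depth $p=1$ is a natural candidate, because its energy has a closed form [4], [5]. Onah and Michielsen [6] built a run-to-failure probe on this fact. They compute optimal angles offline and enlarge the instance until the device no longer reproduces the ideal energy. Their optimality guarantee rests on a bound of $5(2M+N)$ stationary points and a grid of size $\Theta(M+N)$. Section II-A shows that both the bound and the grid fail on a single edge.

The strongest valid guarantees we know of are based on bandwidth. Vijendran *et al.* [7] bound the largest frequency in the cost angle, derive the Nyquist sampling rate and eliminate the mixer angle. They then certify the optimum in polynomial time for bounded commensurable weights. Song *et al.* [8] prove light-cone bandwidth bounds at every depth, and Yatsulevich *et al.* [9] optimise a trigonometric interpolant of the landscape. A scan at the Nyquist rate uses $\Theta(DWT)$ cost angles in the worst case. On the hardness side, Bittel and Kliesch [10] show that single-layer training is NP-hard when the cost and mixer Hamiltonians are specially constructed matrices.

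This work gives four results for the standard Ising circuit.

1. **Stationary points.** For integer weights the worst-case count is $\Theta(DW)$. For real weights the worst-case number of valleys of relative depth $\delta$ is $\Theta(WT/\delta)$, whatever the size or degree of the graph (Theorem 1).
2. **Certified optimum.** Our main result finds the global optimum for arbitrary real weights, with no factor of $D$ in the running time (Theorem 2).
3. **Universal grid.** For a fixed weight set, the number of angle pairs falls from linear to polylogarithmic in $D$ (Theorem 3).
4. **Lower bounds.** Both exponents in Theorem 2 are conditionally optimal (Theorem 4).

Table I compares these results with earlier approaches.

**Table I.** Worst-case cost of a reference optimum for $T=2\pi$.

| Method | Global optimum? | Angle pairs, unweighted MaxCut | Operations, complete graph with real weights of order 1 |
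|---|---|---|---|
| Grid of [6] | No | $\Theta(M+N)$ | n/a |
| Nyquist-rate scan [7], [8] | Yes | $\Theta(D)$ | $\Theta(N^4)$ |
| **This work** | Yes | $O(\log D\,\log(D/\varepsilon))$ | $\tilde O(N^{\omega})$ |

Several ingredients come from other fields. Exponential bounds on products of cosines are standard in anti-concentration [11], and power sums are used to compute Taylor coefficients in Barvinok's method [12]. The product of logarithms in Theorem 3 parallels the numerical rank of real Vandermonde matrices [13]. The encoding of assignments by residues modulo primes follows Plaisted [14].

## II. Methods

### A. The Single-Layer QAOA Landscape

Let
$$H=\sum_{\{i,j\}\in\mathcal E}J_{ij}Z_iZ_j+\sum_i h_iZ_i\neq0,$$
with $J_{ij}=0$ for non-edges and for $i=j$. Write $E(\beta,\gamma)$ for the expectation of $H$ in the state $e^{-i\beta\sum_kX_k}e^{-i\gamma H}|+\rangle^{\otimes N}$. Let $E^\star$ be its minimum over $[0,\pi]\times[0,T]$. We use
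$$J_{\max}=\max|J_{ij}|,\qquad W=\max\{J_{\max},\max|h_i|\},$$
$$S=\sum_{\mathcal E}|J_{ij}|+\sum_i|h_i|,\qquad S_2=\sum_{\mathcal E}J_{ij}^2+\sum_ih_i^2,$$
and assume $WT\ge1$ throughout.

Put $c(x)=\cos2\gamma x$ and $s(x)=\sin2\gamma x$. The formula of Ozaeta, van Dam and McMahon [5] reads
$$E=A(\gamma)\sin2\beta+B(\gamma)\sin4\beta+C(\gamma)\sin^22\beta,\tag{1}$$
where
$$A=\sum_ih_i\,s(h_i)\prod_kc(J_{ik}),\qquad B=\frac12\sum_i\sum_{j}J_{ij}\,s(J_{ij})\,c(h_i)\prod_{k\ne j}c(J_{ik}),$$
$$C=\frac12\sum_{\{i,j\}\in\mathcal E}J_{ij}\big(P^-_{ij}-P^+_{ij}\big),\qquad P^\pm_{ij}=c(h_i\pm h_j)\prod_{k\ne i,j}c(J_{ik}\pm J_{jk}).$$
For generic weights this formula contains $\Theta(N+M+\tau)$ distinct trigonometric factors.

Call a product $\prod_k\cos(a_k\gamma-\varphi_k)$ with real $a_k,\varphi_k$ an *atom*. Together, $A$, $B$ and $C$ consist of $N+4M$ atoms, whose coefficients have absolute sum at most $2S$. Each atom has at most $2D+1$ nonconstant factors, all with $|a_k|\le4W$. Each is one *field factor*, which contains the $h$'s, times a *coupling part*.

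**A counterexample.** For one edge of positive integer weight $w$, Eq. (1) gives $E=w\sin4\beta\,\sin2w\gamma$. This function has $16w$ extrema and $16w$ saddles in $[0,\pi)\times[0,2\pi)$, whereas Theorem 1 of [6] allows 20 stationary points. No bound in terms of $M$ and $N$ alone can hold. The grid of [6] takes $\beta\in\frac\pi4\mathbb Z$, where this landscape vanishes, although $E^\star=-w$. The discrepancy arises because the energy expression used in [6] differs from (1).

The following lemma converts additive errors into relative ones.

**Lemma 1 (Size of the optimum).** $\displaystyle -E^\star\ge\frac{S_2}{8W(D+1)}\ge\frac{S}{8N^3}$.

*Proof.* Take $\beta=7\pi/8$ and $\gamma=1/(4W(D+1))$, so that $E=-A/\sqrt2-B+C/2$. Every product of cosines in $A$ and $B$ is at least $7/8$. Also $x\,s(x)\ge\frac{23}{12}\gamma x^2$ for $|x|\le W$. Hence $A/\sqrt2+B\ge\gamma S_2$.

Next, $|c(x-y)-c(x+y)|=2|s(x)s(y)|\le4\gamma^2(x^2+y^2)$. Telescoping the two products gives $|P^-_{ij}-P^+_{ij}|\le4\gamma^2(r_i+r_j)$, where $r_i=h_i^2+\sum_kJ_{ik}^2$. Since $\sum_ir_i\le2S_2$, we get $|C|\le4\gamma^2WDS_2\le\gamma S_2$. Thus $E\le-\gamma S_2/2$. The second inequality follows from $S_2/W\ge W\ge S/N^2$ and $D+1\le N$. ∎

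### B. Stationary-Point Analysis

An atom with many factors has a large bandwidth, but it is negligible outside narrow windows.

**Lemma 2 (Gaussian envelope).** Let $f$ be an atom and let $\sigma^2=\sum_ka_k^2$.

(i) For real $x,y$, $|f(x+iy)|\le e^{\sigma^2y^2/2}$.

(ii) Suppose that on an interval $I$ we have $f=\pm\prod_k\cos u_k$, where $u_k(\gamma)$ is affine with slope $\pm a_k$ and $|u_k|\le3\pi/4$. Put $U^2=\sum_ku_k^2$. Then $|f|\le e^{-U^2/18}$ on $I$, and $\int_I|f'|\le40$.

*Proof.* Part (i) follows from
$$|\cos(u+iv)|^2=\cos^2u+\sinh^2v\le\cosh^2v\le e^{v^2}.\tag{2}$$

For (ii), we have $\cos u\le e^{-u^2/2}$ when $|u|\le\pi/2$. When $\pi/2\le|u|\le3\pi/4$, we have $|\cos u|\le2^{-1/2}\le e^{-u^2/18}$. Multiplying these bounds proves the first claim.

Omitting one factor loses at most $e^{u_k^2/18}\le\sqrt2$. By the product rule and Cauchy–Schwarz,
$$|f'|\le\sqrt2\,e^{-U^2/18}\sum_k|a_ku_k|\le\sqrt2\,\sigma Ue^{-U^2/18}\le3.7\,\sigma e^{-U^2/36}.$$
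Now $U^2$ is a nonnegative quadratic in $\gamma$ with leading coefficient $\sigma^2$. So $U^2\ge\sigma^2(\gamma-\mu)^2$ for some $\mu$, and the integral is at most $3.7\cdot6\sqrt\pi<40$. ∎

Let $\underline E(\gamma)=\min_\beta E(\beta,\gamma)$. We say that the landscape has $n$ *valleys of depth* $\delta$ if there are points $\gamma_1<\gamma_1'<\gamma_2<\dots<\gamma_n$ in $[0,T]$ with
$$\underline E(\gamma_k')\ge\max\{\underline E(\gamma_k),\underline E(\gamma_{k+1})\}+\delta S\qquad(1\le k<n).$$

**Theorem 1 (Stationary points and valleys).**

(a) Let the weights be integers, and put $\ell=\max_i\big(|h_i|+\sum_k|J_{ik}|\big)$. Then $E$ has at most $64\ell\le64(D+1)W$ nondegenerate stationary points in $[0,\pi)\times[0,2\pi)$. For every odd $D$ and positive integer $W$, some instance with $\ell=DW$ has at least $16\ell$.

(b) For real weights there are at most $1+142\,WT/\delta$ valleys of depth $\delta$. If $WT\ge2$ and $\delta\le1/5$, some instance has $\Omega(WT/\delta)$ of them.

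*Proof.* **Part (a).** Both partial derivatives of $E$ are Laurent polynomials in $(e^{2i\beta},e^{2i\gamma})$ with exponents in $[-2,2]\times[-2\ell,2\ell]$. By Bernstein's theorem [15], they have at most $2\cdot4\cdot4\ell$ isolated common zeros in $(\mathbb C\setminus\{0\})^2$. A nondegenerate stationary point gives such a zero, and each zero corresponds to at most two points of the domain.

For the lower bound, let $D=2m+1$. Take disjoint copies of the graphs $K_{2j+1,2j+1}$ for $0\le j\le m$, with all couplings equal to $W$ and no fields. With $\theta=2W\gamma$, Eq. (1) becomes a positive multiple of
$$\sin4\beta\;g(\theta),\qquad g(\theta)=\sin\theta\;Q(\cos^2\theta).$$
By choosing the numbers of copies, we can make $Q$ any polynomial of degree $m$ with positive rational coefficients.

We have $g'=\cos\theta\,(\mathcal LQ)(\cos^2\theta)$, where $\mathcal Lt^j=(2j+1)t^j-2jt^{j-1}$. The map $\mathcal L$ is triangular and invertible on polynomials of degree at most $m$. It sends the degree-$m$ Taylor polynomial of $(1-t)^{-1/2}$, whose coefficients are positive, to a positive multiple of $t^m$. Hence $Q=\mathcal L^{-1}\prod_{r=1}^m(t-t_r)$ has positive rational coefficients if the $t_r$ are distinct, sufficiently small positive rationals.

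For this $Q$, the function $g'$ has $4m+2$ simple zeros per period, and $g\ne0$ at each. There are $2W$ periods and four values of $\beta$ with $\cos4\beta=0$. This gives $16DW$ nondegenerate extrema.

**Part (b).** Cover $[0,T]$ by $\lceil8WT/\pi\rceil\le3.55\,WT$ intervals of length at most $\pi/(8W)$. On each, shift every argument of an atom by a multiple of $\pi$ so that its midpoint value lies in $[-\pi/2,\pi/2]$. Lemma 2(ii) then applies. The total variation of $\underline E$ is at most the sum of those of $A$, $B$ and $C$, and hence at most $2S\cdot40\cdot3.55\,WT$. Since $n$ valleys require variation at least $2(n-1)\delta S$, the upper bound follows.

For the lower bound, take $m=\lfloor1/(5\delta)\rfloor$ disjoint cliques, each of even order $\nu$, with no fields. Give clique $r$ the coupling $-w_r$, where $w_1=W$ and the $w_r\in[W/2,W]$ have pairwise irrational ratios. As $\nu\to\infty$ we have $B/S\to0$ pointwise, while
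$$\frac CS=-\frac{\sum_rw_r\big(1-\cos^{\nu-2}4w_r\gamma\big)}{2\sum_rw_r}.$$
Thus $\underline E/S\to-1/2$ at every $\gamma>0$ except the multiples of the numbers $\pi/(4w_r)$. At those points the limit is higher by at least $1/(4m)>\delta$. The interval $(0,T)$ contains at least $mWT/\pi$ such points, so a sufficiently large $\nu$ proves the claim. ∎

### C. Certified Global Optimisation

Where an atom is not negligible, a few of its power sums determine it. Write $\ln\cos z=\sum_{r\ge1}\lambda_rz^{2r}$.

**Lemma 3 (Moment expansion).** In the setting of Lemma 2(ii), put $m_r(\gamma)=\sum_ku_k(\gamma)^r$. Let $p(\gamma)$ be the sum of the coefficients of $z^0,\dots,z^{2q}$ in
$$\exp\Big(\sum_{r=1}^q\lambda_r\,m_{2r}(\gamma)\,z^{2r}\Big).$$
Define $\tilde f=\pm p$, with the sign from Lemma 2(ii), on the *window* $\{\gamma\in I:m_2\le q/2\}$. Set $\tilde f=0$ on the rest of $I$. Then the window is an interval, $p$ is a polynomial of degree at most $2q$, and $|f-\tilde f|\le e^{-q/36}$ on $I$.

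*Proof.* The window is an interval because $m_2$ is a convex quadratic. Outside it, Lemma 2(ii) gives $|f|\le e^{-q/36}$.

The entire function $\Phi(z)=\prod_k\cos(zu_k)$ equals $\exp\big(\sum_{r\ge1}\lambda_rm_{2r}z^{2r}\big)$ near $z=0$. So $p$ is its Taylor polynomial of degree $2q$, evaluated at $z=1$. The coefficient of $z^{2r}$ has degree at most $2r$ in $\gamma$. Since $(2r)!\ge2^rr!$, the Taylor coefficients of $\Phi$ are dominated in modulus by those of $e^{m_2z^2/2}$. On the window, therefore,
$$|\Phi(1)-p|\le\sum_{r>q}\frac{(m_2/2)^r}{r!}\le2^{-q}e^{m_2}\le\Big(\frac{\sqrt e}{2}\Big)^q\le e^{-q/36}.\qquad∎$$

We count real arithmetic operations, with comparisons, rounding and elementary functions at unit cost. The symbol $\tilde O$ hides fixed powers of $L=\log(2N/\varepsilon)$. Let $\omega$ be any exponent for which $N\times N$ matrices can be multiplied in $O(N^\omega)$ operations. The value $\omega=2.372$ is admissible [16].

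**Theorem 2 (Certified optimum, real weights).** For every Ising instance and every $0<\varepsilon<1$, a deterministic algorithm returns angles $(\hat\beta,\hat\gamma)$ and a number $v$ with
$$E(\hat\beta,\hat\gamma)\le(1-\varepsilon)E^\star,\qquad|v-E^\star|\le\varepsilon|E^\star|.$$
It uses
$$\tilde O\Big((N+M)\,WT+\min\{\tau,N^\omega\}\,(1+J_{\max}T)\Big)$$
operations. The alternative $\tau$ assumes that the triangles are supplied as a list. The alternative $N^\omega$ needs no such list.

*Proof.* Put $\xi=\varepsilon S/(32N^3)$, so that $4\xi\le\varepsilon|E^\star|$ by Lemma 1. Choose $q=O(L)$, with $q\ge2$, such that $\eta=e^{-q/36}$ satisfies $6S\eta\le\xi$. Divide $[0,T]$ into $O(1+J_{\max}T)$ equal *cells* of length at most $\pi/(16J_{\max})$.

**Step 1: Reduce the arguments.** Fix a cell with midpoint $\gamma_0$. Let $g_{ik}$ be the integer nearest to $16J_{ik}\gamma_0/\pi$. Then
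$$2J_{ik}\gamma=\tfrac\pi8g_{ik}+v_{ik}(\gamma),$$
where $v_{ik}$ is affine and $|v_{ik}|\le\pi/8$ on the cell. Let $\langle g\rangle\in\{-4,\dots,3\}$ denote the residue of $g$ modulo 8. Up to a sign, $c(J_{ik}\pm J_{jk})$ equals $\cos u$, where
$$u=\tfrac\pi8\langle g_{ik}\pm g_{jk}\rangle+v_{ik}\pm v_{jk},\qquad|u|\le3\pi/4.\tag{3}$$
Both the sign and the constant term in (3) depend only on $g_{ik}$ and $g_{jk}$ modulo 16. A factor $c(J_{ik})$ is the case $J_{jk}=0$. A factor $s(J_{ij})$ is treated in the same way, with $g_{ij}-4$ in place of $g_{ij}$. Thus Lemma 3 applies to every coupling part on the cell.

**Step 2: Compute the moments.** For each coupling part we need the polynomials $m_2,m_4,\dots,m_{2q}$ and the number of minus signs. All of these are sums over the factors.

First compute these sums for the vertex products $\prod_kc(J_{ik})$, at total cost $\tilde O(N+M)$. This covers the atoms of $A$. Each atom of $B$ is obtained from a vertex product by replacing one factor. For the atoms $P^\pm_{ij}$ there are two methods.

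*Using triangles.* Add the sums for vertices $i$ and $j$, and remove the two factors $c(J_{ij})$. For each common neighbour $k$, replace the contributions of $c(J_{ik})$ and $c(J_{jk})$ by that of $c(J_{ik}\pm J_{jk})$. Over all edges this costs $\tilde O(M+\tau)$.

*Using matrix products.* Split the sum over $k$ according to the residues $(a,b)$ of $(g_{ik},g_{jk})$ modulo 16. Within each of these 256 classes, the sign and the constant in (3) are fixed. Expanding the powers of (3) expresses every required sum as a linear combination of the quantities
$$\sum_k\Big(\mathbf 1[g_{ik}\equiv a]\,v_{ik}^{\,r}\Big)\Big(\mathbf 1[g_{jk}\equiv b]\,v_{jk}^{\,r'}\Big),\qquad r+r'\le2q.$$
For all pairs $(i,j)$ at once, these are the entries of $O(q^2)$ products of $N\times N$ matrices. The matrix entries are polynomials of degree at most $2q$, so the cost is $\tilde O(N^\omega)$. The terms $k=i$ and $k=j$ are then subtracted directly.

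With either method, Lemma 3 now gives the window and the polynomial of each coupling part in $q^{O(1)}$ further operations.

**Step 3: Include the fields and sum.** Cut the cells into $O(WT)$ *subcells* in total, each of length at most $1/W$. On a subcell, the argument of a field factor stays within 2 of its midpoint value. Its Taylor polynomial of degree $2q$ therefore has error at most $2^{2q+1}/(2q+1)!\le\eta$. Multiplying by the approximation from Step 2 approximates each atom to within $3\eta$. The result is a polynomial of degree at most $4q$ on an interval, and zero elsewhere in the subcell.

Sort the $O(N+M)$ window endpoints in the subcell. Sweep across them while maintaining three running sums of polynomials, for $A$, $B$ and $C$. Over all subcells this costs $\tilde O((N+M)WT)$ and produces $O((N+M)WT)$ segments. Substituting the sums into (1) gives a function $\tilde E$ with
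$$|\tilde E-E|\le6S\eta\le\xi.$$
By continuity, the polynomials of each segment satisfy this bound on the closed segment.

**Step 4: Minimise.** On each segment, $\tilde E$ is a polynomial of degree $O(q)$ in the three variables $\cos2\beta$, $\sin2\beta$ and $\gamma$. Feasibility of a fixed number of polynomial constraints of degree $O(q)$, in a fixed number of variables, is decidable in $q^{O(1)}$ operations [17]. Apply $O(L)$ bisection steps to the value on each segment and keep the best result. This gives $v$ with $\min\tilde E\le v\le\min\tilde E+\xi$, so $|v-E^\star|\le2\xi$.

On the best segment, bisect the ranges of $\beta$ and $\gamma$, always keeping a box that contains a point with $\tilde E\le v$. We have $|\partial_\beta E|=O(S)$ and $|\partial_\gamma E|=O(SNW)$, and the segment has length at most $1/W$. After $O(L)$ steps, $E$ therefore varies by at most $\xi$ on the box. Every point of the box then satisfies $E\le v+2\xi\le E^\star+4\xi\le(1-\varepsilon)E^\star$.

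Steps 1 and 2 run once per cell, and Steps 3 and 4 cost $\tilde O((N+M)WT)$ in total. Adding these costs proves the theorem. ∎

### D. A Universal Grid

Theorem 2 reads the weights directly. When only energy values are available, as on a device, the relevant cost is the number of angle pairs.

Let all weights lie in a finite set $\mathcal A$ that contains 0, and take $W=\max_{x\in\mathcal A}|x|$. Let $\mathcal Z$ consist of $T$ and all $\gamma\in[0,T]$ such that $\sin2\gamma(x\pm y)=0$ for some $x,y\in\mathcal A$ with $x\pm y\ne0$.

We use two facts about interpolation of degree $q$ at the Chebyshev points of an interval of length $\lambda$ [18, Thms. 8.2 and 15.2]:

- Consider the ellipse centred on the interval, with real semi-axis $5\lambda/8$ and imaginary semi-axis $3\lambda/8$. If an entire function is bounded by $K$ inside it, the interpolation error is at most $4K2^{-q}$.
- Errors in the data are amplified by at most $\Lambda_q=1+\frac2\pi\ln(q+1)$.

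**Theorem 3 (Logarithmic grid).**

(a) For $0<\delta<1$, put $q=\lceil\log_2(16/\delta)\rceil$ and $j_0=\lceil\frac12\log_2(2D+1)\rceil$. There is a grid of at most
$$6\,|\mathcal Z|\,(j_0+1)(q+1)$$
angle pairs, depending only on $\mathcal A$, $T$, $D$ and $\delta$, with the following property. For every instance of degree at most $D$ with weights in $\mathcal A$, grid values of $E/S$ accurate to $\nu$ determine $E/S$ everywhere to within $\delta+5\Lambda_q\nu$.

(b) Let $T=2\pi$, let $D$ be large, and let $e^{-\sqrt D}\le\delta\le D^{-4}$. Suppose a fixed grid determines $E/S$ to within $\delta$ for all unweighted graphs of degree at most $D$, from grid values of $E/S$ accurate to some positive tolerance. Then it has $\Omega(\log D\,\log(1/\delta))$ points.

*Proof.* **Part (a).** Every point of $[0,T]$ at which a nonconstant factor of an atom equals $\pm1$ belongs to $\mathcal Z$. For the sine factors, this follows by taking $y=x$ in the definition of $\mathcal Z$. Let $z<z'$ be consecutive points of $\mathcal Z$. We claim that every atom $f$ satisfies
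$$|f(x+iy)|\le1\quad\text{if }z<x<z'\text{ and }|y|\le\tfrac12\min\{x-z,\,z'-x\}.\tag{4}$$
Indeed, for a nonconstant factor $\cos(a\gamma-\varphi)$, let $u\in[0,\pi/2]$ be the distance from $ax-\varphi$ to $\pi\mathbb Z$. Then $u\ge|a|\min\{x-z,z'-x\}\ge2|ay|$. Since $\sinh(u/2)\le\sin u$ on $[0,\pi/2]$, the identity in (2) bounds the factor by 1.

Put $g=(z'-z)/2$. Since $\mathcal Z$ contains all multiples of $\pi/(4W)$ in $[0,T]$, we have $g\le\pi/(8W)$. Cut $[z,z+g]$ at the points $z+2^{-j}g$ for $1\le j\le j_0$, and cut the other half of the gap symmetrically.

For an interval $[z+r,z+2r]$ of this mesh, the ellipse has real parts in $[z+7r/8,\,z+17r/8]$ and imaginary parts at most $3r/8$. So (4) applies to it. The innermost interval has length $\lambda$ with $\sigma\lambda\le4W\sqrt{2D+1}\cdot2^{-j_0}g\le\pi/2$. On its ellipse, Lemma 2(i) gives $|f|\le2$.

Interpolating $A$, $B$ and $C$ on every mesh interval therefore has total error at most $16S2^{-q}\le\delta S$. At each node $\gamma$, sample $\beta=\pi/8$, $\pi/4$ and $3\pi/4$. Then
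$$A=\tfrac12\big[E(\tfrac\pi4)-E(\tfrac{3\pi}4)\big],\qquad C=\tfrac12\big[E(\tfrac\pi4)+E(\tfrac{3\pi}4)\big],\qquad B=E(\tfrac\pi8)-\tfrac{A}{\sqrt2}-\tfrac C2.$$
The three resulting errors sum to less than $5\nu S$, and interpolation amplifies them by at most $\Lambda_q$.

**Part (b).** Put $t=20/\ln(1/\delta)$, $d_1=\lceil\sqrt D\rceil$ and $d_{k+1}=\lceil e^td_k\rceil$. Keep the $n$ terms that do not exceed $D$. Since $t\ge1/d_k$, consecutive ratios lie in $[e^t,e^{2t}]$. Hence $n=\Omega(\log D\,\log(1/\delta))$.

Consider disjoint unions of the graphs $K_{d_k,d_k}$ in which a fraction $p_k$ of the edges has type $k$. They satisfy
$$E/S=\sin4\beta\,\sin2\gamma\sum_kp_k\cos^{d_k-1}2\gamma,$$
and every rational probability vector $p$ occurs.

Suppose the grid has at most $n-2$ points. Then there is a vector $\alpha$ with $\sum_k\alpha_k=0$ and $\max_k|\alpha_k|=|\alpha_j|=1$ such that the two vectors $p_k=(1\pm\alpha_k)/n$ give identical grid values. Both are limits of rational probability vectors, so their landscapes differ by at most $2\delta$. With $F(x)=\sum_k\alpha_kx^{d_k-1}$, this says that $\sqrt{1-x^2}\,|F(x)|\le n\delta$ on $[-1,1]$.

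Schur's inequality [19] states that $\max|F|\le D\max\sqrt{1-x^2}\,|F|$ on $[-1,1]$ when $\deg F<D$. Hence $\max|F|\le D^2\delta$. On the other hand, the Müntz formula for the $L^2[0,1]$ distance from one monomial to the span of the others [19] gives
$$\max|F|\ge\frac1{\sqrt{2d_j-1}}\prod_{k\ne j}\frac{|d_j-d_k|}{d_j+d_k-1}\ge\frac1D\prod_{r\ge1}\tanh^2\frac{rt}2\ge\frac{e^{-\pi^2/(2t)}}D>\frac{\delta^{1/4}}D.$$
The third inequality uses $\int_0^\infty-\ln\tanh x\,dx=\pi^2/8$. The two bounds on $\max|F|$ imply $\delta>D^{-4}$, a contradiction. ∎

### E. Why the Exponents Are Optimal

The Strong Exponential Time Hypothesis (SETH) [20] states that no constant $\eta>0$ allows $k$-SAT on $n$ variables to be solved in time $O(2^{(1-\eta)n})$ for every $k$.

**Theorem 4 (Conditional lower bounds).** Consider computing $E^\star$ to relative error $\varepsilon$, with $T=2\pi$ and no fields.

(a) Deciding whether an $n$-vertex graph has a triangle reduces in $O(n^2)$ operations to two instances with $N=2n+2$, $W=1$ and $\varepsilon=\Theta(n^{-6})$.

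(b) For disjoint edges with positive integer weights written in binary, the problem is NP-hard with $\varepsilon=N^{-O(1)}$. Under SETH it has no algorithm with running time $W^{1-\eta}(N/\varepsilon)^{O(1)}$, for any $\eta>0$.

By (a), any exponent of $N$ below $\omega$ in Theorem 2 would also beat triangle detection by matrix multiplication [21].

*Proof.* **Part (a).** Given a graph $G$, let $H_1$ consist of two copies of $G$, and let $H_2$ be its bipartite double cover. Give all these edges the weight $w=1/(100n^2)$. Add one separate edge of weight 1 to each instance.

Both instances have $A=0$ and the same function $B$, with $|B-\sin2\gamma|\le0.01$. For $H_2$ we have $C=0$, so $E^\star(H_2)\le-0.99$. In $H_1$, an edge with endpoint degrees $d,d'$ that lies in $t$ triangles contributes
$$\tfrac w2\cos^{d+d'-2-2t}(2w\gamma)\,\big(1-\cos^t4w\gamma\big)$$
to $C$. On $[0,2\pi]$ this is nonnegative, and it is at least $w^3\gamma^2$ if $t\ge1$.

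If $G$ is triangle-free, the two optima are equal. Otherwise, consider a minimiser for $H_1$. Either its energy exceeds $-1/2$, or $|\sin4\beta|$ and $|\sin2\gamma|$ are both at least $0.49$. In the second case, $\sin^22\beta$ and $\gamma$ are bounded below by positive constants. In both cases $E^\star(H_1)\ge E^\star(H_2)+\Omega(w^3)$, and relative error $\Theta(n^{-6})$ detects this gap.

**Part (b).** For disjoint edges, $E=\sin4\beta\,F(\gamma)$ with $F=\sum_eJ_e\sin2\gamma J_e$. Since $F$ is odd and periodic, $E^\star=-\max F$.

Take a $k$-CNF formula with $n$ variables and $m$ clauses. Divide the variables into $b$ blocks of at most $u$ variables each. Choose distinct odd primes $p_1,\dots,p_b\ge2^u$, and put $Q=\prod_ip_i$. An integer $y$ encodes an assignment in which block $i$ reads the lowest $u$ bits of $y\bmod p_i$. Every assignment is encoded by some $y\equiv1\pmod4$.

Let $\Psi(y)$ be the number of satisfied clauses. Each clause depends only on $y$ modulo a product of at most $k$ of the primes. Expanding each clause in its discrete Fourier series gives
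$$\Psi(y)=\sum_{t=1}^K\alpha_t\sin\Big(\frac{2\pi r_ty}Q+\frac{j_t\pi}2\Big),\qquad K=2m\max_ip_i^k,$$
with $0\le\alpha_t\le1$, integers $0\le r_t<Q$, and $j_t\in\{0,1,2,3\}$.

Put $w_t=4r_t+(j_t+4)Q\in[4Q,11Q)$ and $\gamma_y=\pi y/(4Q)$. For $y\equiv1\pmod4$, the sine in term $t$ equals $\sin2\gamma_yw_t$. Let $\kappa=110K$, and take $n_t\ge0$ edges of weight $w_t$, where $|n_t-\alpha_t\kappa Q/w_t|\le1$. Then
$$R(\gamma)=\frac1{\kappa Q}\sum_tn_tw_t\sin2\gamma w_t$$
satisfies $|R(\gamma_y)-\Psi(y)|\le0.1$ and $|R'|\le44KQ$.

Add $\kappa P$ edges of weight $Q$, where $P=6050K^2$. Now $F/(\kappa Q)=P\sin2Q\gamma+R(\gamma)$. Every $\gamma$ has the form $\gamma_y+\phi/(2Q)$ with $y\equiv1\pmod4$ and $|\phi|\le\pi$. At such a point, $\sin2Q\gamma=\cos\phi\le1-\phi^2/5$. Therefore
$$\frac{F(\gamma)}{\kappa Q}\le P+\Psi(y)+0.1+22K|\phi|-\frac{P\phi^2}5\le P+\Psi(y)+0.2.$$
At $\phi=0$ the left side is at least $P+\Psi(y)-0.1$. So $E^\star$ to relative error $\varepsilon=1/(10(P+m+1))$ determines the integer $\max\Psi$. The instance has $N=O(K^3)$, $1/\varepsilon=O(K^2)$ and $W<11Q$. It is built in time polynomial in $K$ and $n$.

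For NP-hardness, take $k=3$, $u=1$ and the first $n$ odd primes. Then $K$ is polynomial, and the weights have $O(n\log n)$ bits.

For the SETH bound, assume without loss of generality that $\eta<1$. Take a constant $b$, $u=\lceil n/b\rceil$, and primes in $[2^u,2^{u+1}]$, which exist for large $n$. Then $W=O(2^n)$ and $K=O(m2^{kn/b})$. The supposed algorithm solves $k$-SAT in time $2^{(1-\eta)n+O(kn/b)}m^{O(1)}$. For each $k$, a large enough $b$ makes this $O(2^{(1-\eta/2)n})$, which contradicts SETH. ∎

## III. Problem Setup

We apply the results to the two workloads used in [6].

*a) MaxCut.* Set $J_{ij}=w_{ij}$ and $h_i=0$. The expected cut is then $(\sum w_{ij}-E)/2$. For weights in $\{0,\pm1\}$ and $T=2\pi$, the set $\mathcal Z$ consists of nine multiples of $\pi/4$, and Lemma 1 gives $|E^\star|\ge S/(8(D+1))$. Apply Theorem 3 with $\delta=\varepsilon/(16(D+1))$ and exact grid values. The minimiser of the interpolant is then optimal to relative error $\varepsilon$. This uses $O(\log D\,\log(D/\varepsilon))$ angle pairs, independently of $N$.

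For integer weights up to $W$ we have $|\mathcal Z|=O(W^2)$, so the grid improves on the Nyquist rate when $D$ is large compared with $W$. For arbitrary real weights, Theorem 2 applies.

*b) Travelling Salesman (TSP).* The one-hot encoding of $n$ cities [22] has $N=n^2$, $M=\Theta(n^3)$ and $\tau=\Theta(n^4)$. Scale it so that $J_{\max}=1$, with the penalty couplings of that order. The fields are then $O(n)$. For $T\ge1$, Theorem 2 costs $\tilde O(n^4T)$. A Nyquist-rate scan evaluates $\Theta(n^4)$ factors at each of $\Theta(nT)$ angles. The distances need not be commensurable.

## IV. Hardware Probes and Results

We report no experiments, but the theorems give the probe of [6] a provable pass criterion. Run the circuit at the angles from Theorem 2, and put $E_{\rm ref}=E(\hat\beta,\hat\gamma)$. Accept the device if its mean measured energy is within $|E_{\rm ref}|/2$ of $E_{\rm ref}$.

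Single-shot energies lie in $[-S,S]$. Suppose the probe uses at least
$$8\,(S/E_{\rm ref})^2\ln(2/\alpha)$$
independent shots. By Hoeffding's inequality, an ideal device passes and a fully depolarised device fails, each with probability at least $1-\alpha$. For unweighted MaxCut and $\varepsilon\le1/2$, Lemma 1 shows that $O(D^2\log(2/\alpha))$ shots suffice.

The choice of angles matters for this test. On a triangle-free MaxCut instance, the ideal energy is zero at every point with $\beta\in\frac\pi4\mathbb Z$. At those angles an energy comparison cannot distinguish an ideal device from a fully depolarised one.

## V. Conclusion

The highest frequency of the single-layer QAOA landscape overstates the cost of optimising it. Each term is confined to narrow windows, on which logarithmically many moments determine it. This gives certified optima for all real-weighted Ising models without the degree factor of Nyquist sampling. The same product structure gives a polylogarithmic grid for fixed weight sets and a size-independent count of valleys.

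The gains are asymptotic and concern graphs of large degree. We have not optimised constants or analysed finite-precision arithmetic. The two parts of Theorem 4 treat $N$ and $W$ separately, and whether their product is necessary remains open.
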